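\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cR{{\mathcal R}}
\def\Map{{\rm Map}}

\begin{document}

\title{Finite $\mathbb Z$-good spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for a finite complex to be $\ZZ$-good in the sense of Bousfield--Kan, in terms of its finite covers and its $p$-adic local systems. The criterion is sufficient for every finite complex. We prove that it is necessary when the fundamental group is virtually solvable or has pro-$p$ completions of finite rank, and for several classes of low-dimensional spaces. In particular, a closed orientable $3$-manifold is $\ZZ$-good if and only if the lower central series of its fundamental group stabilizes after finitely many steps.
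\end{abstract}
\maketitle

\section{Introduction}

Bousfield and Kan \cite{BK} attach to a space $X$ and a ring $R$ the completion $X\to R_\infty X$. They call $X$ \emph{$R$-good} if this map is an isomorphism on $R$-homology, and \emph{$R$-bad} otherwise. Goodness means that the completion computes the homology localization of $X$. Nilpotent spaces are $\ZZ$-good, and so are spaces with perfect fundamental group.

Bad finite complexes have been found one family at a time. The projective plane is $\ZZ$-bad \cite{BK}, and so are the Klein bottle and the wedge of two circles \cite{B77}. The wedge is also $\ZZ/p$-bad \cite{B92}, already in degree two \cite{IM18}. Ivanov and Mikhailov \cite{IM19} proved that it is $\QQ$-bad, and Golub \cite{Go} found further $\QQ$-bad wedges. The homology of the pronilpotent completion of a free group has recently been determined \cite{IIKM}. Closest to our subject are the study of virtually nilpotent spaces by Dror, Dwyer and Kan \cite{DDK}, Bousfield's work on $p$-adically polycyclic spaces \cite{B92}, and the work of Ionin and Mikhailov on localization towers of polycyclic groups \cite{IoM}. Behind these results lies the following question.

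\medskip\noindent{\bf Problem.} Which finite complexes are $\ZZ$-good?\medskip

Throughout, $X$ is a finite connected complex, $\Gamma=\pi_1X$, and $G_p$ is the pro-$p$ completion of $\Gamma$. A \emph{$p$-cover} is a cover $X_U$ corresponding to an open normal subgroup $U\subseteq G_p$. We write $b_j$ for Betti numbers over $\FF_p$. Recall that a pro-$p$ group has finite rank if and only if it is $p$-adic analytic \cite{DDMS}.

Let $\cR_p$ be the set of nontrivial irreducible continuous representations $\rho:G_p\to GL_d(\overline\QQ_p)$, $d\geq1$, with $H^*(X;\rho)\ne0$. Put $\cR=\bigsqcup_p\cR_p$. For an algebraic number $\alpha\neq0$, let $\lambda(\alpha)$ be the average of $\log|\alpha'|$ over the complex roots $\alpha'$ of its minimal polynomial. This is a homomorphism $\overline\QQ^{\times}\to\mathbb R$. If $\det\rho$ takes algebraic values on $\Gamma$, the \emph{slope} of $\rho$ is
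$$\nu(\rho)=\tfrac1d\,\lambda\circ\det\rho\in{\rm Hom}(\Gamma,\mathbb R).$$
Consider three conditions.
\begin{enumerate}
\item[(A)] For each $p$, the mod $p$ Betti numbers of the $p$-covers of $X$ are bounded.
\item[(B)] Each $G_p$ is solvable.
\item[(C)] Every $\rho\in\cR$ has algebraic determinant on $\Gamma$, and $\nu(\rho_1)+\dots+\nu(\rho_k)\ne0$ for all $k\geq1$ and all $\rho_1,\dots,\rho_k\in\cR$, repetitions allowed.
\end{enumerate}
Our main results are the following.

\medskip\noindent{\bf Theorem 1.} A finite connected complex satisfies (A), (B) and (C) if and only if it is $\ZZ$-good and every $G_p$ has finite rank.

\medskip\noindent{\bf Theorem 2.} Assume that either
\begin{enumerate}
\item[(a)] $\Gamma$ is virtually solvable, or
\item[(b)] for each $p$ there is a constant $C$ such that $b_j(X_U)\leq C(1+b_1(X_U))$ for all $j$ and all $p$-covers.
\end{enumerate}
Then $X$ is $\ZZ$-good if and only if it satisfies (A), (B) and (C).

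\medskip\noindent By duality and multiplicativity of the Euler characteristic $\chi$, hypothesis (b) holds for closed orientable $3$-manifolds. It also holds for $2$-complexes and closed orientable $4$-manifolds with $\chi\leq0$.

\medskip\noindent{\bf Corollary 1.} Assume (a), or (b), or that all $G_p$ have finite rank. If $X$ is a closed orientable manifold, or if $H_1(X;\ZZ)$ is finite, then $X$ is $\ZZ$-good if and only if $\ZZ_\infty X$ is nilpotent.

\medskip\noindent{\bf Corollary 2.} A closed connected orientable $3$-manifold is $\ZZ$-good if and only if $\gamma_c\Gamma=\gamma_{c+1}\Gamma$ for some integer $c$.

\medskip\noindent For example, a wedge of two circles violates (A). The projective plane violates (C), because its sign character has slope zero. For the presentation complex of $\langle a,t\mid tat^{-1}=a^n\rangle$, $n\neq0,1$, conditions (A) and (B) hold. The set $\cR$ has one member for each prime dividing $n-1$, and these have a common slope, with value $\pm\log|n|$ on $t$. So this complex is $\ZZ$-good unless it is the Klein bottle, although its completion is not nilpotent for $n\neq2$.

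We do not solve the Problem for all fundamental groups. By Theorem 1, what remains is to decide whether a $\ZZ$-good finite complex can have some $G_p$ of infinite rank.

The paper is organized as follows. Section 2 contains linear algebra. Section 3 contains the key step: if a completion has countable homology, then products of suitable cycles vanish in its fibre powers. This replaces the coinvariants of an exterior square, used in \cite{B77,IM19}, by coinvariants of arbitrary tensor powers, which are familiar from the work of Bieri and Groves \cite{BG}. Baire category was applied to a related question in \cite{IM18}. In Section 4 we deduce bounds for the homology of covers. In Section 5 we fibre $\ZZ_\infty X$ over a nilpotent space, with profinite fibre. The theorems are proved in Section 6.

\section{Technical results about tensor powers}

Let $Q$ be a finite $p$-group and $M$ a finite $\FF_p[Q]$-module. Put $a_r(M)=\dim(M^{\otimes r})_Q$. By Nakayama's lemma,
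\begin{equation}\label{nak}
(\dim M)^r\leq|Q|\,a_r(M).
\end{equation}
Call a subspace $A\subseteq M$ \emph{$r$-null} if $A^{\otimes r}\to(M^{\otimes r})_Q$ is zero. If $A$ is an $r$-null submodule of codimension $e$, then
\begin{equation}\label{rec}
a_r(M)\leq\sum_{j<r}\binom rj e^{r-j}a_j(A).
\end{equation}
Indeed, filter $M^{\otimes r}/A^{\otimes r}$ by the number of factors lying in $A$, and use that all composition factors of $M/A$ are trivial. The next lemma adapts an idea of Kempf \cite{Kempf}.

\begin{lemma}\label{kempf}
If $M$ has an $r$-null subspace of codimension $e$, then it has an $r$-null submodule of codimension at most $r^2e$.
\end{lemma}
\begin{proof}
A weighting is a function $w:M\setminus0\to[0,1]$ such that each $M_t=\{w\leq t\}\cup0$ is a subspace. Its size is $\int_0^12t\,{\rm codim}\,M_t\,dt$. This equals $\sum w(e_i)^2$ for any basis $(e_i)$ adapted to the filtration. Call $w$ admissible if $u_1\otimes\dots\otimes u_r$ vanishes in the coinvariants whenever $\sum w(u_j)<1$. It suffices to test this on an adapted basis.

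The weighting equal to $0$ on the given subspace and to $1$ elsewhere is admissible, of size $e$. By compactness there is an admissible $w$ of least size. It is unique. Indeed, two weightings have a common adapted basis, averaging their values on this basis preserves admissibility, and the sum of squares is strictly convex. Hence $w$ is $Q$-invariant, and $\{w<1/r\}\cup0$ is the required submodule.
\end{proof}

Let $H$ be a pro-$p$ group of finite rank and dimension $d$. Choose a uniform open normal subgroup $H_0$ and put $H_w=H_0^{p^w}$. Then $|H:H_w|=O(p^{dw})$, and by Lazard's theorem the continuous Betti numbers of $H_w$ are $\binom dj$. For every infinite profinite $\FF_p[[H]]$-module $M$,
\begin{equation}\label{growth}
\dim M_{H_w}\geq p^w.
\end{equation}
To see this, let $I$ be the augmentation ideal of $H_0$. Since $h^{p^w}-1=(h-1)^{p^w}$, the coinvariants map onto $M/I^{p^w}M$. If this quotient is finite, then none of its $p^w$ layers vanishes, by Nakayama's lemma.

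\section{Fibre powers of completions}

For a simplicial group $\cH$, let $E\cH$ be the diagonal of the homogeneous bar construction, $(E\cH)_n=\cH_n^{n+1}$. It is a contractible simplicial group containing $\cH$ diagonally. The quotient $\pi:E\cH\to B\cH=\cH\backslash E\cH$ is a classifying space of $\cH$. For a simplicial subgroup $\cV\subseteq\cH$ there is a simplicial map
$$B\cV\times E\cH\longrightarrow B\cH,\qquad \pi(y)\cdot x=\pi(yx).$$

A \emph{polyhedron} is a finite ordered simplicial complex, and its simplices are understood to be nondegenerate. For polyhedra $K'\subseteq K$, the restriction $\Map(K,E\cH)\to\Map(K',E\cH)$ is a surjective homomorphism. So it is open if $\cH$ is a simplicial Polish group, and it preserves Haar measure if $\cH$ is compact.

Represent $X$ by a finite reduced simplicial set with Kan loop group $\cG$. Put
$$X_s=B(\cG/\gamma_s\cG),\qquad Y=B\big(\varprojlim\cG/\gamma_s\cG\big),\qquad X^\wedge_p=B\hat\cG_p,$$
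where $\hat\cG_p$ is the pro-$p$ completion. By \cite[Ch.~III, IV]{BK}, $Y\simeq\ZZ_\infty X$ and $X^\wedge_p\simeq(\ZZ/p)_\infty X$. The $X_s$ are nilpotent spaces of finite type with $\pi_1X_s=\Gamma/\gamma_s\Gamma$, and $H_*(X)\to\{H_*(X_s)\}$ is a pro-isomorphism. The continuous homology $H^c_*$ of the profinite space $X^\wedge_p$, with $p$-adic $G_p$-modules as coefficients, is that of $X$. The homology of $Y$, and of any $B\cH$ in this section, is ordinary homology, computed with unnormalized chains.

Let $\cH$ be a simplicial Polish group and $k$ a prime field such that $H_*(B\cH;k)$ is countable. Choose a linear section from homology to cycles, and call the cycles in its image \emph{standard}. We work in one of two settings. Either $\cU=\cH$ and ``negligible'' means meagre, or $\cU\subseteq\cH$ is compact and ``negligible'' means Haar null.

\begin{lemma}\label{contraction}
There are Borel sets $S_n\subseteq(B\cU)_n$, with negligible complements and closed under faces, and Borel assignments of a chain $h\sigma=\sum_{i=1}^l\lambda_i\tau_i$ in $B\cH$ and a standard cycle $\epsilon\sigma$ to each $\sigma\in S_n$, such that
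\begin{equation}\label{htpy}
\partial h\sigma+h\partial\sigma=\sigma-\epsilon\sigma.
\end{equation}
\end{lemma}
\begin{proof}
There is a single vertex, so the case $n=0$ is trivial. Preimages of negligible sets under face maps are negligible, so we may restrict to those $\sigma$ whose faces lie in $S_{n-1}$. By induction $\partial(\sigma-h\partial\sigma)=\epsilon\partial\sigma$. This is both a standard cycle and a boundary, so it is zero. Thus \eqref{htpy} has a solution for each $\sigma$. The set of pairs consisting of $\sigma$ and a solution is Borel. The Jankov--von Neumann theorem \cite[18.1]{Ke} gives a selection which is Baire measurable and universally measurable. It is Borel off a negligible Borel set.
\end{proof}

The \emph{type} of $\sigma\in S_n$ records $l$, the $\lambda_i$, the cycle $\epsilon\sigma$, and all equalities between the simplices which appear when \eqref{htpy} is expanded. There are countably many types. Let $q:B\cH\to D$ be a continuous map to a countable discrete simplicial set. The \emph{colour} of $\sigma$ consists of its type, $q(\sigma)$ and the $q(\tau_i)$. Fix $r\geq1$ and put
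$$W=B\cH\times_D\dots\times_DB\cH,$$
with factors numbered $0,\dots,r$.

\begin{lemma}\label{mono}
Let $f_0,\dots,f_r$ be maps from a polyhedron $K$ to $B\cU$, with $f_0$ null-homotopic. Suppose that, for every simplex $\beta$ of $K$, the colours of the $f_j(\beta)$ are defined and equal. Then $f=(f_0,\dots,f_r):K\to W$ is zero on reduced $k$-homology.
\end{lemma}
\begin{proof}
Put $h(\beta)=\sum_i\lambda_i\big(\tau_i(f_0\beta),\dots,\tau_i(f_r\beta)\big)$. This is a chain in $W$. The terms of \eqref{htpy} cancel in the same pattern in all coordinates. Hence, for a cycle $z$ of positive degree, $\partial hz=f_*z-\delta_*\epsilon(f_{0*}z)$, where $\delta$ is the diagonal. The standard cycle $\epsilon(f_{0*}z)$ is homologous to $f_{0*}z$, so it is zero.
\end{proof}

Let $\cV_t$ be the kernel of $\varprojlim\cG/\gamma_s\cG\to\cG/\gamma_t\cG$. Then $F_t=B\cV_t$ is the fibre of $Y\to X_t$.

\begin{prop}\label{baire}
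Let $X$ be $\ZZ$-good, let $k$ be a prime field, and form $W$ for the fibration $q:Y\to X_s$. For each $n$ and all sufficiently large $t$, the inclusion $*\times F_t^r\to W$ kills every product $a_1\times\dots\times a_r$ of classes $a_j\in H_*(F_t;k)$ with degrees between $1$ and $n$.
\end{prop}
\begin{proof}
Take $\cU=\cH=\varprojlim\cG/\gamma_i\cG$. The colour is a Borel function with countably many values. So on a comeagre set $S'_i\subseteq S_i$ it agrees with a locally constant function $c$ defined on a dense open subset of $Y_i$. Let $P=(\Delta^n)^r$. Choose $x_0:P\to E\cH$ such that $\pi x_0$ sends all simplices into the domain of $c$. For large $t\geq s$, the function $c$ is constant on $\pi(E\cV_t\cdot x_0(\beta))$ for each simplex $\beta$ of $P$.

Represent $a_j$ by a cycle in a polyhedron $K_j$ of dimension at most $n$ and a map $g_j:K_j\to F_t$. After barycentric subdivision there are maps $K_j\to\Delta^n$ injective on each simplex. Let $\kappa:K=\prod K_j\to P$ be their product. For $x\in\Map(P,E\cV_t)x_0$ put
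$$f_0=\pi x\kappa,\qquad f_j=(g_j{\rm pr}_j)\cdot(x\kappa).$$
Each of the finitely many conditions $f_j(\beta)\in S'_i$ holds for a comeagre set of $x$. Choose $x$ satisfying all of them. Then Lemma \ref{mono} applies. Since $E\cH$ is contractible and $q(g\cdot x)=q(\pi x)$ for $g\in F_t$, the map $f$ is homotopic in $W$ to $*\times g_1\times\dots\times g_r$.
\end{proof}

The compact setting gives a quantitative version. Put $S=\partial\Delta^{n+1}$, where $n\geq1$.

\begin{prop}\label{haar}
Let $\cU\subseteq\cH$ be compact. For each $n,r$ there is a constant $C$ with the following property. Let $q:B\cH\to D$ be continuous, with $D$ finite in each degree. Let $\cV\subseteq\cU$ be a closed simplicial subgroup, and let $\varphi$ be a continuous epimorphism from $\pi_nB\cV$ to a finite $\FF_p$-vector space. Then there are $x:S^r\to E\cU$ and sets $\Sigma_1,\dots,\Sigma_r$ of based maps $S\to B\cV$ such that:
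\begin{enumerate}
\item the span of $\varphi(\Sigma_j)$ has codimension at most $C(1+\log|D_{rn+1}|)$;
\item for all $g_j\in\Sigma_j$, the maps $f_0=\pi x$ and $f_j=(g_j{\rm pr}_j)\cdot x$ define a map $S^r\to W$ which kills the fundamental class over $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a face $\Delta^n\subset S$ containing the base vertex. Let $\mathcal A$ be the compact group of based maps $y:(\Delta^n,\partial\Delta^n)\to(E\cV,\cV)$. Extending $\pi y$ by the base point gives $g_y:S\to B\cV$, and $y\mapsto\varphi[g_y]$ is a continuous epimorphism.

Put $K_j={\rm pr}_j^{-1}(\Delta^n)\subset S^r$. The group $\mathcal A$ acts on $\Map(K_j,E\cU)$ by left multiplication. The \emph{pattern} of a point $x$ of this space is the list of colours of $\pi x$ on the simplices of $K_j$. Choose a finite set of types such that, with probability greater than $1-1/(2r)$, the pattern is defined and involves only these types. This choice does not depend on $q$, $\cV$ or $\varphi$. The number of such patterns is at most $\Lambda=C_1|D_{rn+1}|^{C_2}$.

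In each $\mathcal A$-orbit, the points having one of these patterns, but sharing it with a proportion less than $1/(2r\Lambda)$ of the orbit, have relative measure at most $1/(2r)$. The exceptional sets for $j=1,\dots,r$ therefore have total measure less than one. So there is $x:S^r\to E\cU$, with all colours defined, such that for every $j$ the set of $y\in\mathcal A$ preserving the pattern of $x|K_j$ has measure at least $1/(2r\Lambda)$. Let $\Sigma_j$ consist of the corresponding $g_y$.

The span of $\varphi(\Sigma_j)$ has index at most $2r\Lambda$, which gives (1). Outside $K_j$ we have $f_j=f_0$, so Lemma \ref{mono} gives (2).
\end{proof}

\section{Homology of covers}

Fix $p$ and write ${\rm Fr}$ for the Frattini subgroup. Subgroups of pro-$p$ groups are taken closed.

\begin{prop}\label{nilcover}
Let $X$ be $\ZZ$-good. Let $N$ be a nilpotent quotient of $\Gamma$, with pro-$p$ completion $N_p$, and put $R=\ker(G_p\to N_p)$. Then $M=R/{\rm Fr}(R)$ is finite.
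\end{prop}
\begin{proof}
For an open submodule $M'\subseteq M$, let $a_r(M')$ be the supremum of $a_r$ over its finite quotients. We show by induction on $r$ that this is finite for all $M'$.

Let $R'\subseteq R$ be the preimage of $M'$. The pro-$p$ group $G_p/R'$ is finite-by-nilpotent, hence nilpotent. Choose $s$ with $\gamma_sG_p\subseteq R'$ and form $W$ over $X_s$. If $g\in\pi_1W$ has coordinates $g_0,\dots,g_r$ in $G_p$, then $d_j(g)=g_jg_0^{-1}$ defines a $1$-cocycle with values in $M'$. Evaluate $d_1\cup\dots\cup d_r$ on the products of loops in Proposition \ref{baire}. We find that the image $A$ of $\gamma_tG_p$ in $M'$ is $r$-null in every finite quotient of $M'$. The submodule $A$ is open, since $G_p/\gamma_tG_p$ has finite rank. So \eqref{rec} completes the induction.

Thus $M$ is a finitely generated module, and \eqref{nak} gives $\dim M_V=O(|N_p:V|^{1/r})$ for each $r$, as $V$ runs over the open normal subgroups of $N_p$. Take $r>\dim N_p$ and apply \eqref{growth}.
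\end{proof}

If the Hirsch lengths of the groups $\Gamma/\gamma_s\Gamma$ are bounded, then $\Gamma$ has a largest torsion-free nilpotent quotient $\Delta$. We then say that \emph{$\Delta$ exists}. This is the case if some $G_p$ has finite rank.

Let $e_n(U)$ be the dimension of the cokernel of the Hurewicz map $\pi_n((X_U)^\wedge_p)\to H_n(X_U;\FF_p)$. In particular $e_1(U)=0$.

\begin{prop}\label{bound}
Let $X$ be $\ZZ$-good and assume that $\Delta$ exists. Fix $n,r\geq1$. As $U$ varies, with $Q=G_p/U$,
$$b_n(X_U)=O(|Q|^{1/r}\ell),\qquad\text{where}\quad\ell=1+\log|Q|+e_n(U)+\sum_{j<n}b_j(X_U).$$
\end{prop}
\begin{proof}
We first replace $Y$ by a locally compact model. Put
$$\cH=\Big(\prod_l\hat\cG_l\Big)\times_{\prod_l\Delta_l}\Delta,\qquad\cU=\ker(\cH\to\Delta),$$
where $l$ runs over all primes. The group $\cU$ is compact. We claim that $Y\to B\cH$ is a mod $p$ homology equivalence.

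For large $s$ the fibre $J_s$ of $X_s\to B\Delta$ is nilpotent of finite type, with finite fundamental group. On the fibres over $B\Delta$, our map is the limit of the profinite completions $J_s\to\hat J_s$. By the arithmetic square \cite[Ch.~VI]{BK}, these are pulled back from the maps $(J_s)_\QQ\to(\hat J_s)_\QQ$ of simply connected spaces. The towers $\pi_iJ_s\otimes\QQ$ and $\pi_iJ_s\otimes\hat\ZZ\otimes\QQ$ are Mittag-Leffler, so the two homotopy limits are simply connected rational spaces. The fibre of a map between such spaces is $\FF_p$-acyclic. This proves the claim, so Proposition \ref{haar} applies with $k=\FF_p$.

Let $M=H_n(X_U;\FF_p)$. We show by induction on $r$ that $a_r(M')=O(\ell^r)$ for all submodules $M'\subseteq M$ of codimension $O(\ell)$. By \eqref{nak} this suffices.

Let $P$ be the component of augmentation $1$ in the $n$th Postnikov section of the simplicial $\FF_p[Q]$-module $\FF_p[X_U]$. The simplicial group $K(M',n)$ acts freely on $P$ by translations. Choose a Kan fibration $D^+\to D$, with $D$ minimal, equivalent to
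$$P_{hQ}\longrightarrow\big(P/K(M',n)\big)_{hQ}.$$
By minimality, $\log|D_{rn+1}|=O(\sum_i\log|\pi_iD|)=O(\ell)$. The space $D^+$ has finitely many nontrivial homotopy groups, all finite $p$-groups. Hence the natural map $X\to D^+$ extends, up to homotopy, to a continuous map on $X^\wedge_p$. We obtain $q:B\cH\to X^\wedge_p\to D^+\to D$.

Subtraction in the fibres defines a twisted class in $H^n(D^+\times_DD^+;M')$. Let $d_j\in H^n(W;M')$ be its pullback along the coordinates $0$ and $j$. Choose a linear retraction of the Postnikov section onto $K(M,n)$, not necessarily equivariant, and let $\iota\in H^n(P;M)$ be the resulting class. On the $Q$-cover of $W$, the image of $d_j$ in cohomology with coefficients in $M$ is ${\rm pr}_j^*\iota-{\rm pr}_0^*\iota$.

Apply Proposition \ref{haar} to $\cV=\ker(\cU\to Q)$, with $\varphi$ the Hurewicz map from $\pi_nB\cV$ onto its image in $M$. This image has codimension $e_n(U)$ if $n\geq2$, and codimension at most the Hirsch length of $\Delta$ if $n=1$. The formulas for $f_0,\dots,f_r$ define lifts to the $Q$-cover of $B\cH$. These lifts agree at the base vertex, so together they lift $f$ to the $Q$-cover of $W$. They are homotopic to $*,g_1{\rm pr}_1,\dots,g_r{\rm pr}_r$ respectively.

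Hence $f^*d_j$ is $\varphi[g_j]$ times the fundamental cohomology class of the $j$th sphere. In particular $\varphi[g_j]\in M'$. Evaluating $d_1\cup\dots\cup d_r$ on $f_*[S^r]=0$ gives
$$\varphi[g_1]\otimes\dots\otimes\varphi[g_r]=0\quad\text{in }((M')^{\otimes r})_Q.$$
So the intersection of the spans of the $\varphi(\Sigma_j)$ is an $r$-null subspace of $M'$ of codimension $O(\ell)$. Lemma \ref{kempf} and \eqref{rec} complete the induction.
\end{proof}

Put $\widetilde H_n=\varprojlim_UH_n(X_U;\FF_p)$. This is the continuous homology of the universal cover of $X^\wedge_p$. If (A) holds, then $G_p$ has finite rank, because its open normal subgroups have boundedly many generators \cite[Ch.~3]{DDMS}. Moreover $\widetilde H_*$ is finite, so the higher homotopy groups of $X^\wedge_p$ are finitely generated $\ZZ_p$-modules.

\begin{cor}\label{condA}
If $X$ is $\ZZ$-good and all $G_p$ have finite rank, then {\rm(A)} holds.
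\end{cor}
\begin{proof}
Every open subgroup $U$ of $G_p$ has a uniform normal subgroup of bounded index \cite[Ch.~3, 4]{DDMS}. So the continuous Betti numbers of $U$ are bounded in each degree. In view of the spectral sequence $H^c_i(U;\widetilde H_j)\Rightarrow H_{i+j}(X_U;\FF_p)$, it suffices to show that $\widetilde H_*$ is finite.

Suppose that $n$ is the least degree with $\widetilde H_n$ infinite. Then $n\geq2$. The numbers $b_j(X_U)$ for $j<n$ are bounded, and so is the cokernel of $\widetilde H_n\to H_n(X_U;\FF_p)$. The groups $\pi_jX^\wedge_p$ for $2\leq j<n$ are finitely generated over $\ZZ_p$, so $\pi_nX^\wedge_p\to\widetilde H_n$ has finite cokernel. Thus $e_n(U)$ is bounded, and Proposition \ref{bound} gives $b_n(X_U)=O(|G_p:U|^\varepsilon)$ for every $\varepsilon>0$. But the spectral sequence also gives $b_n(X_U)\geq\dim(\widetilde H_n)_U-O(1)$. This contradicts \eqref{growth}.
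\end{proof}

\section{The profinite fibre of the completion}

In this section we assume (A). We use two standard facts about a finitely generated nilpotent group $N$ and a field $k$ of characteristic zero. A \emph{constituent} is a simple subquotient.

First, let $E$ be a $k[N]$-module annihilated by an ideal of finite codimension. Then $E=E_u\oplus E'$, where $N$ acts unipotently on $E_u$ and $E'$ has no trivial constituent. A nilpotent space with fundamental group $N$ has zero homology and cohomology with coefficients in $E'$.

Second, an irreducible finite-dimensional representation of $N$ over $\bar k$ has the form $\sigma\otimes\psi$, where $\sigma$ has finite image and $\psi$ is a character \cite[\S6]{LM}.

\begin{lemma}\label{model}
For all large $c$ there is a rational homology equivalence $X\to L$, with $L$ nilpotent of finite type, which induces the projection $\Gamma\to\pi_1L=\Gamma/\gamma_c\Gamma$.
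\end{lemma}
\begin{proof}
For large $c$ the kernel of $\Gamma/\gamma_c\Gamma\to\Delta$ is finite. It therefore suffices to construct $L$ with $\pi_1L=\Delta$, and then to pull back along $B(\Gamma/\gamma_c\Gamma)\to B\Delta$.

Start with $L=B\Delta$. By maximality of $\Delta$, we have $H_j(L,X;\QQ)=0$ for $j\leq2$. Suppose this holds for $j\leq n$, and that $\pi_jL=0$ for $j>n$. Let $A$ be $H_{n+1}(L,X;\ZZ)$ modulo torsion, and replace $L$ by the fibre of the canonical map $L\to K(A,n+1)$. The map from $X$ lifts. The exact sequence of the triple shows that our suppositions are preserved, and the rank of $\pi_nL$ increases by that of $A$. We must show that $A=0$ after finitely many repetitions. The lower Postnikov section does not change, so it suffices to bound $\dim H_n(\tilde L;\QQ)$, where $\tilde L$ is the universal cover.

Fix $p$ and put $\Omega=\ZZ_p[[\Delta_p]]\otimes\QQ$. By (A) and Nakayama's lemma, $H_*(X;\Omega)$ is finite-dimensional. Since $\Delta$ is nilpotent, $H_*(\Delta;\Omega)=\QQ_p$, concentrated in degree zero. Hence $H_*(L;\Omega)=H_*(\tilde L;\QQ_p)$, with unipotent action. There is also a spectral sequence
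$$H_i(\Delta;H_j(L,X;\Omega))\Rightarrow H_{i+j}(L,X;\QQ_p).$$
The first nonzero unipotent part of $H_*(L,X;\Omega)$ contributes to the abutment in the same degree. So $H_n(L,X;\Omega)_u=0$. Therefore $H_n(X;\Omega)\to H_n(L;\Omega)$ is onto, which is the required bound.
\end{proof}

Put $N=\Gamma/\gamma_c\Gamma$. Let $\Phi$ be the homotopy fibre of $Y\to\ZZ_\infty L\simeq L$, and $\Phi_p$ that of $X^\wedge_p\to L^\wedge_p$. Then
\begin{equation}\label{product}
\Phi\simeq\prod_p\Phi_p.
\end{equation}
Indeed, $\{X_s\}\to\{L_s\}$ is a pro-isomorphism on rational homology, hence on rational homotopy \cite[III.6]{BK}. So the homotopy groups of the fibres form towers pro-isomorphic to towers of finite groups. Their homotopy limit is therefore unchanged by profinite completion.

Each $\Phi_p$ is connected, its homotopy groups are pro-$p$ groups of finite rank, and $\pi_1\Phi_p$ is a central extension of $\gamma_cG_p$. The groups $H_j(L,X;\ZZ)$ are finite. So in any finite range of degrees only finitely many factors in \eqref{product} are nontrivial.

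\begin{lemma}\label{unip}
Suppose that $X$ is $\ZZ$-good, or that {\rm(B)} and {\rm(C)} hold. Then in every continuous finite-dimensional representation of $G_p$ over $\overline\QQ_p$, the group $\gamma_tG_p$ acts unipotently for large $t$.
\end{lemma}
\begin{proof}
Let $K=\ker(G_p\to\Delta_p)$. For large $t$ the groups $\gamma_tG_p$ form a neighbourhood basis of $1$ in $K$.

Assume (B) and (C). It suffices to show that $\rho(K)$ is finite for irreducible $\rho$. By the Lie--Kolchin theorem, $\rho(U)$ is abelian for some open normal $U$. A nontrivial constituent $\sigma$ of $U^{ab}\otimes_{\ZZ_p}\overline\QQ_p$ would have finite image and $H^1(X;\sigma)\neq0$, contrary to (C). Hence $U^{ab}\to G_p^{ab}$ has finite kernel. So $K\cap U$ has finite image in $U^{ab}$, as required.

Now let $X$ be $\ZZ$-good. It suffices to show that the eigenvalues of $\rho(g)$ are roots of unity for all $g\in\gamma_cG_p$, since $1$ is isolated among the $p$-adic roots of unity. We use the classical differential symbol
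$$\kappa(a,b)={\rm tr}(a^{-1}da\wedge db\,b^{-1})\in\Omega^2_{\overline\QQ_p/\QQ},$$
which is a $2$-cocycle on the abstract general linear group. Since $H_2(Y;\ZZ)$ is countable, there is a countable subfield $F$ such that all values of $\rho^*\kappa$ on it vanish in $\Omega^2_{\overline\QQ_p/F}$.

Replacing $g$ by a power, write the eigenvalues as $\exp(\sum_jn_{ij}m_j)$. Here $m_1,\dots,m_h$ are small and form a basis of the group generated by the logarithms of the eigenvalues. Suppose that $h>0$. Lift $g$ to the pro-$p$ group $\pi_1\Phi_p$. For $u,v\in\ZZ_p$, the commuting pair $(g^u,g^v)$ defines a torus in $\Phi$, hence in $Y$. After triangularizing, we see that the value of $\rho^*\kappa$ on this torus is
$$2\sum_{j,j'}\Big(\sum_in_{ij}n_{ij'}\Big)\,d\log e^{um_j}\wedge d\log e^{vm_{j'}}.$$
A nonzero exponential polynomial has finitely many zeros in $\ZZ_p$. So we can choose $u$, and then $v$, such that these $2h$ exponentials are algebraically independent over $F$. The displayed form is then nonzero over $F$, a contradiction.
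\end{proof}

Assume from now on the conclusion of Lemma \ref{unip}. Applied to the adjoint representation, it shows that $\gamma_tG_p$ is nilpotent for large $t$. In particular (B) holds.

We need the following consequence of Serre's theory, for a nilpotent fibre acted on by the fundamental group of the total space. By its \emph{homotopy modules} we mean the rationalized higher homotopy groups and the rationalized lower central quotients of its fundamental group.
\begin{enumerate}
\item[(P)] Every constituent of the reduced rational homology is a constituent of a nonempty tensor product of homotopy modules. Conversely, every constituent of a homotopy module is a constituent of a nonempty tensor product of reduced homology groups.
\end{enumerate}
The first assertion follows from the refined Postnikov tower, because the homology of $K(A,n)$ is free graded commutative on $A\otimes\QQ$. The second follows by induction from the exact sequences $H_{n+1}(P_{n-1})\to(\pi_n\otimes\QQ)_{\pi_1}\to H_n$, because each further lower central quotient is a quotient of the preceding one tensored with $H_1$. The same proof works for continuous $\QQ_p$-homology and tensor products over $\QQ_p$, when the homotopy groups are pro-$p$ of finite rank.

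The continuous $\QQ_p$-homology of the universal cover of $X^\wedge_p$ has finite total dimension. So for large $t$ the group $\gamma_tG_p$ acts unipotently on it, and by (P) on all $\pi_nX^\wedge_p\otimes\QQ$, $n\geq2$. A pro-$p$ group also acts nilpotently on their finite torsion. Moreover $\gamma_cG_p=1$ unless $p$ divides the order of $\gamma_c\Gamma/\gamma_{c+1}\Gamma$. Hence \emph{$\Phi$ is nilpotent for all large $c$}. We consider only such $c$. Let $\cR_p^N$ consist of those $\rho\in\cR_p$ which factor through $N_p$, and put $\cR^N=\bigsqcup_p\cR_p^N$. By Lemma \ref{unip}, every member of $\cR$ lies in $\cR^N$ for large $c$.

For a simple finite-dimensional $\QQ[N]$-module $E$, define $\nu(E)(g)=\lambda(\alpha)$, where $\alpha$ is an eigenvalue of $g$. This does not depend on $\alpha$, because the eigenvalues are Galois conjugate up to roots of unity. Every constituent of $E\otimes E'$ has slope $\nu(E)+\nu(E')$.

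\begin{prop}\label{slopes}
Every $\rho\in\cR^N$ has algebraic determinant on $N$. Each $H_n(\Phi;\QQ)$ is annihilated by an ideal of finite codimension in $\QQ[N]$. The slopes of the constituents of $H_{>0}(\Phi;\QQ)$ generate the same semigroup as the slopes of $\cR^N$.
\end{prop}
\begin{proof}
Let $\rho$ be an irreducible continuous representation of $N_p$. Consider the spectral sequence
$$H^i\big(L;{\rm Hom}(H^c_j(\Phi_p;\QQ_p),\rho)\big)\Rightarrow H^{i+j}(X;\rho).$$
Its $j$th row is nonzero exactly when $\rho$ is a constituent of $H^c_j(\Phi_p;\overline\QQ_p)$, and then it is nonzero at $i=0$. The lowest such row with $j>0$ contributes to the relative cohomology. So $H^*(L,X;\rho)\neq0$ if and only if $\rho$ is a constituent of $H^c_{>0}(\Phi_p;\overline\QQ_p)$. For trivial $\rho$ the relative cohomology vanishes. For nontrivial $\rho$ we have $H^*(L;\rho)=0$. Thus $\cR^N_p$ is precisely the set of these constituents.

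In particular $\cR^N_p$ is countable. Write one of its members as $\sigma\otimes\psi$. The characters $\psi'$ of $N$ with $H^*(X;\sigma\otimes\psi')\neq0$ form a closed subvariety defined over $\overline\QQ$. For $\psi'$ close to $\psi$, the representation $\sigma\otimes\psi'$ extends continuously to $N_p$. So the subvariety has only countably many points in a $p$-adic neighbourhood of $\psi$. Hence $\psi$ is an isolated point and has algebraic values.

Regarded as a $\QQ[N]$-module, $\rho$ is therefore annihilated by an ideal of finite codimension, and all its constituents have slope $\nu(\rho)$. By (P) over $\QQ_p$ and \eqref{product}, the homotopy modules of $\Phi$ have finite filtrations whose quotients are $\QQ[N]$-modules annihilated by such ideals. Their slopes generate the same semigroup as those of $\cR^N$. Now apply (P) over $\QQ$.
\end{proof}

\section{Proof of Theorems 1 and 2}

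\begin{proof}[Proof of Theorem 1]
Assume (A), (B) and (C). We have seen that all $G_p$ have finite rank. By (C) and Proposition \ref{slopes}, $H_{>0}(\Phi;\QQ)$ has no trivial constituent. So $Y\to L$ is a rational homology equivalence, and hence so is $X\to Y$.

Fix $p$. The product of the $\Phi_l$ with $l\neq p$ is nilpotent with uniquely $p$-divisible homotopy groups, so it is $\FF_p$-acyclic. Ordinary and continuous mod $p$ homology agree for $K(A,n)$ when $A$ is a finitely generated $\ZZ_p$-module. By the refined Postnikov tower they agree for $\Phi_p$; compare \cite{B92}. Now compare the Serre spectral sequence of $Y\to L$ with the continuous one of $X^\wedge_p\to L^\wedge_p$. We obtain $H_*(Y;\FF_p)\cong H^c_*(X^\wedge_p;\FF_p)=H_*(X;\FF_p)$. Thus $X$ is $\ZZ$-good.

Conversely, let $X$ be $\ZZ$-good, with all $G_p$ of finite rank. Corollary \ref{condA} gives (A). Section 5 gives (B) and the algebraicity in (C). Suppose that a nonempty sum of slopes of $\cR$ vanishes, and choose $c$ so that the representations involved lie in $\cR^N$. Put $H=H_{>0}(\Phi;\QQ)$. By Proposition \ref{slopes}, $\sum\nu(E_i)=0$ for some constituents $E_i$ of $H$. Then a product of positive even powers of the rational characters $\det E_i$ is trivial. Hence some tensor power $H^{\otimes r}$, $r\geq1$, has a trivial constituent. Choose $r$ minimal, and let $n$ be the least degree in which such a constituent occurs.

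Let $W'$ be the $r$-fold homotopy fibre power of $Y$ over $L$. Its fibre is $\Phi^r$. By minimality, the rows of its rational Serre spectral sequence strictly between $0$ and $n$ vanish. The bottom row survives, because the diagonal composite $X\to W'\to L$ is a rational homology equivalence. So the nonzero space of $N$-coinvariants of $(H^{\otimes r})_n$ embeds in $H_n(W';\QQ)$. Thus some product $a_1\times\dots\times a_r$, with $a_j\in H$, is nonzero in $H_n(W';\QQ)$.

Replace $L$ by its $e$th Postnikov section, where $e>n+1$. This changes neither the homology of $\Phi$ nor that of $W'$ in degrees at most $n$. The map $Y\to L$ now factors through some $X_s$. For $t\geq s$, let $\Psi_t$ be the fibre of $X_t\to L$. There is a fibration of nilpotent spaces $F_t\to\Phi\to\Psi_t$.

The rational homotopy of the tower $\{\Psi_t\}$ is pro-trivial in degrees at most $e$. A composite of $e$ maps which are trivial on these homotopy groups lifts to the $e$-connected cover. Hence $\Phi_\QQ\to(\Psi_t)_\QQ$ is null on the $e$-skeleton, and every $a_j$ comes from $H_*(F_t;\QQ)$. The space $W$ of Proposition \ref{baire} maps to $W'$ by forgetting the coordinate $0$. So that proposition shows that the product is zero. This contradiction proves (C).
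\end{proof}

\begin{proof}[Proof of Theorem 2]
By Theorem 1, it suffices to show that each $G_p$ has finite rank when $X$ is $\ZZ$-good. In both cases we first show that $\Delta$ exists. Proposition \ref{bound} then gives
\begin{equation}\label{subpoly}
b_1(X_U)=O(|G_p:U|^\varepsilon)\quad\text{for every }\varepsilon>0.
\end{equation}

(a) The pronilpotent Malcev Lie algebra of $\Gamma$ is solvable. If it is infinite-dimensional, some term of its closed derived series has finite codimension and infinite-dimensional abelianization. This gives a nilpotent quotient $N$ of $\Gamma$ whose kernel has free abelian quotients of unbounded rank with nilpotent $N$-action. Reducing them modulo $p$ contradicts Proposition \ref{nilcover}. So $\Delta$ exists.

The group $G_p$ is solvable. If it has infinite rank, then for some term $R$ of its derived series, $H=G_p/R$ has finite rank and $M=R/{\rm Fr}(R)$ is infinite. Let $U$ be the preimage of $H_w$. The five-term exact sequence and \eqref{growth} give $b_1(X_U)\geq p^w-O(1)$, contradicting \eqref{subpoly}.

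(b) Let $N$ be a torsion-free nilpotent quotient of $\Gamma$, of Hirsch length $d$. By Proposition \ref{nilcover}, $b_1$ is bounded on the $p$-covers defined by quotients of $N$. By hypothesis all $b_j$ are bounded on them. So $H_*(X;\FF_p[[N_p]])$ is finite. Let $E$ be its top nonzero group, in degree $j$. By Poincar\'e duality $H_d(N;E)=E^N\neq0$, and this corner term survives to $H_{d+j}(X;\FF_p)$. Hence $d\leq\dim X$, and $\Delta$ exists.

We finish with a Golod--Shafarevich estimate of the kind used by Lackenby \cite{La}. Let $V\subseteq G_p$ be open and normal, with $d=b_1(X_V)\geq1$, and put $V'={\rm Fr}(V)$. Let $I$ be the augmentation ideal of $R=\FF_p[V/V']$, and put $s_k=\dim R/I^{k+1}$. The chain complex of $X_{V'}$ is equivalent to a minimal free $R$-complex with ranks $b_j(X_V)$. So $H_1(X_{V'};\FF_p)$ is the kernel of an epimorphism ${\rm coker}(R^{b_2(X_V)}\to R^d)\to I$, where the matrix has entries in $I$. Tensoring with $R/I^{k+1}$ gives
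$$b_1(X_{V'})\geq ds_k-2Cds_{k-1}-s_{k+1}.$$
We may assume that $C\geq1$. Put $\theta=1/(4C)$, multiply by $(1-\theta)\theta^k$, and sum over $k\geq0$. For large $d$ we obtain
$$b_1(X_{V'})\geq(d/2-4C)(1+\theta+\dots+\theta^{p-1})^d\geq(1+\theta)^d\geq2d.$$

If $G_p$ has infinite rank, there is an open normal $V_0$ for which $d$ is this large. Put $V_{i+1}={\rm Fr}(V_i)$ and $d_i=b_1(X_{V_i})$. Then $|V_0:V_{i+1}|\leq p^{2d_i}$, whereas $d_{i+1}\geq(1+\theta)^{d_i}$. This contradicts \eqref{subpoly}.
\end{proof}

\begin{proof}[Proof of the corollaries]
If $Y$ is nilpotent, then it is $\ZZ$-good, and hence so is $X$ \cite[I.5.2]{BK}. Conversely, let $X$ be as in Corollary 1 and $\ZZ$-good, so that (A), (B) and (C) hold. If $X$ is a closed orientable manifold, then $\cR$ is closed under duals, and $\nu(\rho^*)=-\nu(\rho)$. If $H_1(X;\ZZ)$ is finite, all slopes are zero. In either case (C) forces $\cR=\varnothing$. By Proposition \ref{slopes} and (P), the homotopy groups of $\Phi_p$ are finite $p$-groups. The group $\pi_1Y$ acts on them through a pro-$p$ group, hence nilpotently. Since $L$ is nilpotent, so is $Y$.

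Now let $X$ be a closed orientable $3$-manifold. If it is $\ZZ$-good, then all $\Gamma/\gamma_s\Gamma$ are quotients of the nilpotent group $\pi_1Y$, so the lower central series stabilizes. Conversely, if it stabilizes, then each $G_p$ is nilpotent. This gives (B) and bounds $b_1(X_U)$, so (A) follows by duality. For a nontrivial irreducible $\rho$, the groups $H^0(X;\rho)$ and $H^1(X;\rho)=H^1_c(G_p;\rho)$ vanish, and likewise for $\rho^*$. By duality $\cR=\varnothing$, and Theorem 1 applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} R. Bieri, J. R. J. Groves, \emph{Metabelian groups of type $(FP)_\infty$ are virtually of type $(FP)$}, Proc. London Math. Soc. 45 (1982), 365--384.
\bibitem{B77} A. K. Bousfield, \emph{Homological localization towers for groups and $\Pi$-modules}, Mem. Amer. Math. Soc. 186 (1977).
\bibitem{B92} A. K. Bousfield, \emph{On the $p$-adic completions of nonnilpotent spaces}, Trans. Amer. Math. Soc. 331 (1992), 335--359.
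\bibitem{BK} A. K. Bousfield, D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{DDMS} J. D. Dixon, M. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
\bibitem{DDK} E. Dror, W. G. Dwyer, D. M. Kan, \emph{An arithmetic square for virtually nilpotent spaces}, Illinois J. Math. 21 (1977), 242--254.
\bibitem{Go} N. Golub, \emph{Wedges, rational completion and $\QQ$-bad spaces}, arXiv:2610.12255.
\bibitem{IIKM} V. Ionin, S. O. Ivanov, A. Kuzminskiy, R. Mikhailov, \emph{Pronilpotent completions of groups and concordance theory}, arXiv:2612.34007.
\bibitem{IoM} V. Ionin, R. Mikhailov, \emph{On the hidden life of solvable groups}, arXiv:2612.17903.
\bibitem{IM18} S. O. Ivanov, R. Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. 154 (2018), 2195--2204.
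\bibitem{IM19} S. O. Ivanov, R. Mikhailov, \emph{A finite $\QQ$-bad space}, Geom. Topol. 23 (2019), 1237--1249.
\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{Kempf} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.
\bibitem{La} M. Lackenby, \emph{New lower bounds on subgroup growth and homology growth}, Proc. London Math. Soc. 98 (2009), 271--297.
\bibitem{LM} A. Lubotzky, A. R. Magid, \emph{Varieties of representations of finitely generated groups}, Mem. Amer. Math. Soc. 336 (1985).
\end{thebibliography}

\end{document}
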